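\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mthm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\w}{\widetilde}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}

\begin{document}
\title{Weak Lefschetz property of spheres in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Lefschetz theorem for spheres from characteristic $2$ to every characteristic $p$, in a range that is optimal up to one degree. In the generic Artinian reduction of a mod $p$ homology $(d-1)$-sphere, the $e$th power of a generic linear form is injective in degree $i\geq1$ whenever $p(i-1)+e+2\leq d$. Conversely, for odd $p$, $i\geq3$ and $i<d\leq p(i-2)+3$, we construct a mod $p$ homology $(d-1)$-sphere for which no linear form is injective in degree $i$ in any Artinian reduction.
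\end{abstract}
\maketitle

\section{Introduction}

The $g$-conjecture asks whether the conditions that characterize the face numbers of simplicial polytopes remain valid for simplicial spheres and homology spheres. Let $\Delta$ be a $(d-1)$-dimensional simplicial complex. Its \emph{$h$-vector} is given by
\[\sum_{i=0}^d h_it^i=\sum_{\sigma\in\Delta}t^{|\sigma|}(1-t)^{d-|\sigma|},\]
and one puts $g_0=1$ and $g_i=h_i-h_{i-1}$. The essential condition is that $(g_0,\dots,g_{\lfloor d/2\rfloor})$ be an \emph{$M$-vector}, that is, the Hilbert function of a standard graded algebra.

Since Stanley's proof for polytopes \cite{S80}, this condition has been approached through an Artinian reduction $\kk(\Delta)$ of the face ring. One looks for a linear form $\omega$ such that
\begin{equation}\label{eq:map}
\cdot\,\omega^e:\kk(\Delta)_i\to\kk(\Delta)_{i+e}
\end{equation}
is injective. For a homology sphere, the weak Lefschetz property (WLP) amounts to injectivity for $e=1$ and $2i<d$, and the strong Lefschetz property to injectivity for $2i+e\leq d$.

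Fan \cite{Fan} used bistellar moves to prove the WLP of PL-spheres over infinite fields of characteristic $2$ or $0$. In these characteristics the strong Lefschetz property is known for all $\Ff_2$-homology spheres, by the work of Adiprasito \cite{A18}, Papadakis--Petrotou \cite{PP}, Adiprasito--Papadakis--Petrotou \cite{APP} and Karu--Xiao \cite{KX}. For odd $p$, the best range known to us is that of Karu, Larson and Stapledon \cite{KLS}: in characteristic $p$ the map \eqref{eq:map} is generically injective if $pi+e\leq d$. See \cite[Section 4]{AKOPP} for another proof, and \cite{Fpure} for related work on $F$-pure rings.

A Lefschetz theorem in all characteristics was announced in \cite{APP}. However, Adiprasito and Hakavuori \cite[Appendix B]{AH} recently found a rational homology $6$-sphere without the WLP. The problem is therefore to determine how much of the Lefschetz theorem holds in a given characteristic. Our main result is the following.

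\begin{mthm}\label{thm:main}
Let $p$ be a prime and let $\Delta$ be an $\Ff_p$-homology $(d-1)$-sphere, for instance a PL-sphere. More generally, $\Delta$ may be any $(d-1)$-dimensional complex that is doubly Cohen--Macaulay over $\Ff_p$. Let $\kk$ be an infinite field of characteristic $p$ or $0$. Then, for a generic l.s.o.p.\ and a generic $\omega$, the map \eqref{eq:map} is injective whenever $i\geq1$ and
\[p(i-1)+e+2\leq d.\]
\end{mthm}

For $p=2$ the condition reads $2i+e\leq d$, so Theorem \ref{thm:main} contains the theorem of \cite{Fan}. For odd $p$ it raises the exponent of \cite{KLS} by $p-2$ in every positive degree. For example, it gives the WLP of all $5$-spheres in characteristic $3$. The case $i=1$ holds in all characteristics; compare \cite{LNS}.

Our second result shows that little more can be true.

\begin{mthm}\label{thm:sharp}
Let $p$ be an odd prime, $i\geq3$ and $i<d\leq p(i-2)+3$. There is an $\Ff_p$-homology $(d-1)$-sphere $\Delta$ such that, over any field $\kk$ of characteristic $p$ or $0$, the map $\cdot\,\omega:\kk(\Delta)_i\to\kk(\Delta)_{i+1}$ has a nonzero kernel for every l.s.o.p.\ and every $\omega$. If $2i<d$, then $\Delta$ does not have the WLP.
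\end{mthm}

Thus, for odd $p$ and $d\geq4$, generic multiplication in degree $1\leq i<d$
\begin{itemize}
\item is injective for all $\Ff_p$-homology $(d-1)$-spheres if $i\leq\lfloor (d-3)/p\rfloor+1$;
\item fails to be injective for some such sphere if $i\geq\lceil (d-3)/p\rceil+2$.
\end{itemize}
This is a complete answer when $d\equiv3\pmod p$. For other $d$ we leave exactly one degree undecided. We do not claim that the exponent in Theorem \ref{thm:main} is optimal when $e\geq2$. The examples in Theorem \ref{thm:sharp} are homology spheres, so a better range for PL-spheres is not excluded.

Theorem \ref{thm:sharp} comes from an embedding theorem.

\begin{mthm}\label{thm:embed}
Let $p$ be an odd prime, $c\geq3$ and $c<d\leq p(c-2)+3$. Every simplicial complex of dimension at most $d-1-c$ is a subcomplex of a $\Zz_{(p)}$-homology $(d-1)$-sphere.
\end{mthm}

As in \cite{PP,Fan,KLS}, we prove Theorem \ref{thm:main} by differentiating with respect to the generic coefficients, and we use Frobenius as in \cite{KLS,AKOPP}. The gain comes from differentiating each time an element is raised to the next power, while recording its order of vanishing along the parameter ideal.

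The plan of the proof of Theorem \ref{thm:embed}, homotopy theory followed by surgery, is modelled on Avramidi's rational manifold models in codimension three \cite{Av}. That embedding obstructions in a metastable range are $2$-local was shown by Klein \cite{Kl}. The range of degrees in which $p$-local homotopy theory resembles rational homotopy theory is also familiar; see for example \cite{He}.

\section{Preliminaries}

\subsection{Notations and conventions}
Simplicial complexes are finite and contain the empty face. We write $[m]=\{1,\dots,m\}$, and $\lk_\sigma\Delta$ for the link of a face $\sigma$. For a ring $\Lambda$, a $(d-1)$-dimensional complex is a \emph{$\Lambda$-homology sphere} if, for every face $\sigma$ including $\emptyset$, its link has the reduced $\Lambda$-homology of $S^{d-1-|\sigma|}$. A $\Zz_{(p)}$-homology sphere is a homology sphere over every field of characteristic $p$ or $0$.

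\subsection{Face rings and l.s.o.p}
Let $\Delta$ have vertex set $[m]$ and dimension $d-1$. Its \emph{face ring} $\kk[\Delta]$ is $\kk[x_1,\dots,x_m]$ modulo the monomials whose support is not a face. A sequence $\Theta=(\theta_1,\dots,\theta_d)$ of linear forms is an \emph{l.s.o.p.}\ if $\kk(\Delta)=\kk[\Delta]/(\Theta)$ is finite-dimensional. We use the following facts from \cite[Chapters II and III]{S96}.
\begin{enumerate}[(a)]
\item If $\Delta$ is Cohen--Macaulay over $\kk$, then $\kk[\Delta]$ is free over $\kk[\Theta]$ and $\dim\kk(\Delta)_i=h_i$. Being Cohen--Macaulay over $\Ff_p$ implies being so over all fields of characteristic $p$ or $0$.
\item If $\Delta$ is \emph{doubly Cohen--Macaulay}, meaning that $\Delta$ and all its vertex deletions are Cohen--Macaulay of dimension $d-1$, then the socle of $\kk(\Delta)$ lies in degree $d$.
\item A $\kk$-homology sphere is doubly Cohen--Macaulay, and $\kk(\Delta)$ is then a Poincar\'e duality algebra with top degree $d$.
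\end{enumerate}

\subsection{Generic parameters}\label{subsec:generic}
Let $K=\Ff_p(a_{tv},w_v: t\in[d],\ v\in[m])$ be a field of rational functions, and put
\[R=K[\Delta],\qquad \theta_t=\sum_v a_{tv}x_v,\qquad \omega=\sum_v w_vx_v,\qquad A=R/(\Theta).\]

\begin{lem}\label{lem:specialize}
Let $\Delta$ be Cohen--Macaulay over $\Ff_p$. If $\cdot\,\omega^e:A_i\to A_{i+e}$ is injective, then \eqref{eq:map} is injective for generic $\Theta$ and $\omega$ over every infinite field of characteristic $p$ or $0$.
\end{lem}
\begin{proof}
For any l.s.o.p., injectivity is equivalent to the inequality
\[\dim\bigl(\kk[\Delta]/(\Theta,\omega^e)\bigr)_{i+e}\leq h_{i+e}-h_i.\]
The space on the left is the cokernel of a matrix over $\Zz[a_{tv},w_v]$ that does not depend on $\kk$. By hypothesis a minor of the required size is nonzero modulo $p$. This minor is then a nonzero polynomial over $\kk$.
\end{proof}

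We also need the usual Frobenius splitting of a face ring.

\begin{lem}\label{lem:frob}
If $u\in R$ and $u^p\in(\theta_1^p,\dots,\theta_d^p)$, then $u\in(\Theta)$.
\end{lem}
\begin{proof}
Choose a $K^p$-linear retraction $\pi:K\to K^p$. Define an additive map $\Phi:R\to R$ by sending $\lambda x^\beta$ to $\pi(\lambda)^{1/p}x^{\beta/p}$ if $p$ divides every entry of $\beta$, and to $0$ otherwise. Then $\Phi(1)=1$ and $\Phi(y^pz)=y\Phi(z)$. Applying $\Phi$ to $u^p=\sum\theta_t^pz_t$ gives $u=\sum\theta_t\Phi(z_t)$.
\end{proof}

\section{WLP and derivations}\label{sec:deriv}

In this section $\Delta$ is doubly Cohen--Macaulay over $\Ff_p$, and the notation is that of Subsection \ref{subsec:generic}. By Lemma \ref{lem:specialize}, Theorem \ref{thm:main} is the case $j=1$ of the following statement.

\begin{thm}\label{thm:power}
Let $i\geq1$, $e\geq0$ and $1\leq j\leq p$ satisfy
\begin{equation}\label{eq:range}
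p(i-1)+e+j\leq d-1.
\end{equation}
Then $\omega^eu^j\neq0$ for every nonzero $u\in A_i$.
\end{thm}

The partial derivatives with respect to $a_{tv}$ and $w_v$ act on $R$ as derivations of degree zero, by differentiating coefficients. Consider the ideals
\[J_r=(\Theta)^r+(\theta_1^p,\dots,\theta_d^p),\qquad r\geq0.\]
We have $J_0=R$, $J_1=(\Theta)$, and $J_r=(\theta_1^p,\dots,\theta_d^p)$ for $r>d(p-1)$. Since $R$ is free over $K[\Theta]$,
\begin{equation}\label{eq:graded}
J_r/J_{r+1}=\bigoplus_\alpha\theta^\alpha A,
\end{equation}
where $\alpha$ runs over the vectors in $\{0,\dots,p-1\}^d$ with sum $r$, and each summand is a free $A$-module.

\begin{lem}\label{lem:order}
Let $r\geq1$, and let $f\in J_r$ be homogeneous with $\deg f-r<d$. If $\partial f/\partial a_{tv}\in J_r$ for all $t$ and $v$, then $f\in J_{r+1}$.
\end{lem}
\begin{proof}
Write $f\equiv\sum_\alpha\theta^\alpha f_\alpha$ modulo $(\theta_1^p,\dots,\theta_d^p)$, with $\alpha$ as in \eqref{eq:graded} and $\deg f_\alpha<d$. Every derivation preserves $(\theta_1^p,\dots,\theta_d^p)$. Hence
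\[\frac{\partial f}{\partial a_{tv}}\equiv\sum_{\alpha:\,\alpha_t>0}\alpha_t\,\frac{\theta^\alpha}{\theta_t}\,x_vf_\alpha\pmod{J_r}.\]
By \eqref{eq:graded} for $r-1$, we get $\alpha_tx_vf_\alpha=0$ in $A$ for all $\alpha$, $t$ and $v$. Each $\alpha$ has an entry that is nonzero modulo $p$. So $f_\alpha$ lies in the socle of $A$, and it vanishes in $A$ because its degree is less than $d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:power}}
We use induction on $e$. Let $u\in R_i$ satisfy $\omega^eu^j\in J_1$; we must show that $u\in J_1$. Write $e=pe_1+e_0$ with $0\leq e_0<p$, and put $j_N=\min(j+N,p)$ for $N\geq0$. We claim that
\begin{align}
\omega^{e-N}u^{j_N}&\in J_1 &&\text{for }0\leq N\leq e_0,\label{eq:first}\\
\omega^{pe_1}u^{j_N}&\in J_{N-e_0+1} &&\text{for }N\geq e_0.\label{eq:second}
\end{align}
The two assertions agree for $N=e_0$, and the case $N=0$ is our assumption.

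Let $N\geq1$, and assume the claim for $N-1$. We need two observations. First, for every derivation $\partial$, both $u^{j_N}$ and $\partial(u^{j_N})$ are multiples of $u^{j_{N-1}}$. Indeed, either $j_N=j_{N-1}+1$, or $j_N=j_{N-1}=p$ and the derivative is zero. Second, by \eqref{eq:range},
\begin{equation}\label{eq:degree}
e-N+ij_N=e+(j_N-N)+(i-1)j_N\leq e+j+p(i-1)<d.
\end{equation}

Suppose that $N\leq e_0$. Then $s=e-N+1$ is prime to $p$, and $\omega^su^{j_N}\in J_1$. The derivation $\partial/\partial w_v$ preserves $J_1$, so
\[s\,x_v\,\omega^{s-1}u^{j_N}+\omega^s\,\frac{\partial(u^{j_N})}{\partial w_v}\in J_1.\]
The second term lies in $J_1$ by the first observation. Thus $\omega^{e-N}u^{j_N}$ lies in the socle of $A$. It vanishes in $A$ by \eqref{eq:degree}, which proves \eqref{eq:first}.

Suppose that $N>e_0$. Put $r=N-e_0$ and $f=\omega^{pe_1}u^{j_N}$. By the first observation, $f$ and all its derivatives lie in $J_r$. By \eqref{eq:degree}, $\deg f-r<d$. Lemma \ref{lem:order} now gives \eqref{eq:second}, and the claim is proved.

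For large $N$, \eqref{eq:second} says that $(\omega^{e_1}u)^p\in(\theta_1^p,\dots,\theta_d^p)$. By Lemma \ref{lem:frob}, $\omega^{e_1}u\in J_1$. If $e_1=0$ we are done. Otherwise $e_1<e$, and we apply the induction hypothesis with $(e_1,1)$ in place of $(e,j)$. \qed

\section{WLP and surgery}\label{sec:surgery}

We first explain why Theorem \ref{thm:embed} implies Theorem \ref{thm:sharp}.

\begin{lem}\label{lem:skeleton}
Let $0<i<d$. Suppose that a $\kk$-homology $(d-1)$-sphere $\Delta$ contains the complex $X$ of all subsets of $[d+2]$ with at most $d-i$ elements. Then $\cdot\,\omega:\kk(\Delta)_i\to\kk(\Delta)_{i+1}$ is not injective, for any l.s.o.p.\ and any $\omega$. If $2i<d$, it is not surjective either.
\end{lem}
\begin{proof}
The ring $\kk(\Delta)/(\omega)$ maps onto $\kk[X]/(\Theta,\omega)$. In degrees at most $d-i$, the latter agrees with a polynomial ring in $d+2$ variables modulo $d+1$ linear forms. So $\kk(\Delta)/(\omega)$ is nonzero in each of these degrees. Degree $d-i$ gives the first assertion by Poincar\'e duality, and degree $i+1$ gives the second.
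\end{proof}

Theorem \ref{thm:sharp} follows by taking $c=i$ in Theorem \ref{thm:embed}. For the rest of this section, $p$, $c$ and $d$ are as in Theorem \ref{thm:embed}, and
\[\Lambda=\Zz_{(p)},\qquad b=d-c,\qquad T=p(c-2)+2.\]
Thus $T\geq5$ and $d\leq T+1$. Homology has coefficients in $\Lambda$ unless otherwise stated. It suffices to embed the complex $X$ of all subsets of $[m]$ with at most $b$ elements, where $m\geq b+3$.

We shall build a homotopy model for the complement of $X$ and for its complements in all links. We then realize this model by a manifold with corners, correct the homology by surgery, and glue $X$ back in.

\subsection{Diagrams}
A \emph{diagram} $Z$ consists of spaces or spectra $Z_\sigma$, $\sigma\in X$, with compatible maps $Z_\tau\to Z_\sigma$ for $\sigma\subset\tau$. We work up to objectwise weak equivalence. After replacing $Z_\sigma$ by $\operatorname{hocolim}_{\tau\supset\sigma}Z_\tau$, a diagram of spaces consists of subcomplexes of a CW complex $Z_\emptyset$ with $Z_\sigma\cap Z_\tau=Z_{\sigma\cup\tau}$, this set being empty if $\sigma\cup\tau\notin X$. For such a diagram put
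\[Y(Z)=\bigcup_{\sigma\in X}\sigma*Z_\sigma\subset X*Z_\emptyset.\]
For a diagram of spectra $\mathcal G$, let $\Tot\mathcal G$ be the cofibre of $\operatorname{hocolim}_{\sigma\neq\emptyset}\mathcal G_\sigma\to\mathcal G_\emptyset$. It has a finite filtration whose quotients are the spectra $\Sigma^{|\sigma|}\mathcal G_\sigma$. In particular, there is a projection to $\Sigma^b\mathcal G_\tau$ for each facet $\tau$. Since $Y(Z)$ is the double mapping cylinder of $X\leftarrow\operatorname{hocolim}_{\sigma\neq\emptyset}Z_\sigma\to Z_\emptyset$, reduced suspension spectra satisfy $\Sigma^\infty Y(Z)\simeq\Tot\Sigma^\infty Z$.

Let $B_\sigma$ be the complex of subsets of $[m]\setminus\sigma$ with at most $m-b-1$ elements. Then $Y(B)$ is the Bier sphere of $X$, a sphere of dimension $m-2$ \cite[Section 5.6]{Mat}. Each $B_\sigma$ is homotopy equivalent to a wedge of $\binom{m-|\sigma|-1}{b-|\sigma|}$ spheres of dimension $m-b-2$. Its top homology is generated by the simplex boundaries $B_\tau$, for $\tau\supset\sigma$ a facet.

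Let $\DD$ be the $p$-localization of $\Sigma^{d+1-m}\Sigma^\infty B$. It has the following properties.
\begin{enumerate}[(D1)]
\item $\DD_\sigma$ is a wedge of $p$-local spheres of dimension $c-1$. The rank of $D_\sigma=H_{c-1}(\DD_\sigma)$ equals that of $\w H^{b-|\sigma|-1}(\lk_\sigma X)$.
\item $D_\sigma$ is generated by the images of the modules $D_\tau\cong\Lambda$, for $\tau\supset\sigma$ a facet.
\item $\Tot\DD$ is a $p$-local $(d-1)$-sphere, and each projection $\Tot\DD\to\Sigma^b\DD_\tau$ is an equivalence.
\end{enumerate}

\subsection{A model for the complement}
The next proposition realizes $\DD$ by spaces in a range of degrees. We separate the unwanted homology from $D$ by the eigenvalues of a power map.

\begin{prop}\label{prop:model}
There are a diagram $Z$ of $(c-2)$-connected $p$-local spaces of finite type and a map $\Sigma^\infty Z\to\DD$ whose fibre is objectwise $(T-1)$-connected. In particular, $H_{c-1}(Z_\sigma)=D_\sigma$, and $H_j(Z_\sigma)=0$ for $c\leq j<T$.
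\end{prop}
\begin{proof}
Fix an integer $\gamma$ that is a primitive root modulo $p$. For $q=c,\dots,T$ we construct a diagram $Z$ of pointed $(c-2)$-connected $p$-local spaces of finite type, a self-map $\varphi$ of $Z$, and a map $Z\to\Omega^\infty\DD$ that is an isomorphism on $H_{c-1}$, such that:
\begin{enumerate}[(i)]
\item $H_j(Z_\sigma)=0$ for $c\leq j<q$;
\item $\varphi$ acts on $H_{c-1}$ as multiplication by $\gamma$;
\item for $j\geq c$, every eigenvalue of $\varphi$ on $H_j(Z_\sigma;\Ff_p)$ can be written as $\gamma^r$ with $r\geq2$ and $j\geq r(c-2)+2$.
\end{enumerate}
The case $q=T$ proves the proposition, by adjunction and the Hurewicz theorem.

For $q=c$, take $Z=\Omega^\infty\DD$ and let $\varphi$ be induced by multiplication by $\gamma$. The algebra $H_*(Z_\sigma;\Ff_p)$ is generated by classes of degree $c-1$ and by Dyer--Lashof operations on them, which have degree at least $p(c-1)$ \cite[I.4]{CLM}. The power map $\varphi$ acts on indecomposables by $\gamma$. Give generators of the first kind weight $1$ and those of the second kind weight $p$. Since $\gamma^p=\gamma$ in $\Ff_p$, a monomial of weight $r$ contributes the eigenvalue $\gamma^r$. If it is not a single generator of the first kind, then $r\geq2$ and its degree is at least $r(c-2)+2$. This proves (iii).

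Suppose that $Z$ has been constructed for some $q<T$, and let $G$ be the diagram of modules $H_q(Z_\sigma)$. We may assume that $G\neq0$; then $q\geq2c-2\geq c+1$ by (iii). The eigenvalues on $G/pG$ are of the form $\gamma^r$ with $2\leq r\leq p-1$, because $q<T$. None equals $\gamma$, so $\varphi-\gamma$ is invertible on $G$ by Nakayama's lemma.

Let $C$ be the reduced chain complex of $Z$, truncated so as to retain its homology in degrees at most $q$. In the derived category of diagrams there is a triangle
\[G[q]\xrightarrow{\ \iota\ }C\longrightarrow D[c-1].\]
Maps $C\to D[c-1]$ are determined by their effect on $H_{c-1}$, and there are no nonzero maps $C\to D[c-2]$. By (ii), therefore, $\varphi-\gamma=\iota\psi$ for a unique $\psi:C\to G[q]$. Uniqueness shows that $\psi$ commutes with $\varphi$. Also, $\psi$ is an isomorphism on $H_q$. Thus $\psi$ defines a map of diagrams $Z\to K(G,q)$ that commutes with $\varphi$ up to homotopy.

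Let $Z'$ be its homotopy fibre, with an induced self-map. The Serre exact sequence, together with $H_{q+1}(K(G_\sigma,q))=0$, shows that $H_q(Z'_\sigma)=0$ and that the lower homology is unchanged. This gives (i) and (ii) for $q+1$.

To check (iii), use the mod $p$ cohomology spectral sequence of
\[K(G_\sigma,q-1)\to Z'_\sigma\to Z_\sigma.\]
By Cartan's theorem \cite{Ca}, the cohomology of the fibre is generated as an algebra by Steenrod operations applied to its classes of degrees $q-1$ and $q$. In these two degrees the cohomology is dual to $G_\sigma/pG_\sigma$ and to the submodule of $G_\sigma$ killed by $p$. Every eigenvalue on the latter also occurs on the former. Indeed, a polynomial in $\varphi$ that maps $G_\sigma$ into $pG_\sigma$ is nilpotent on the torsion submodule. So the generators for the fibre can be taken to be generalized eigenvectors with eigenvalue $\gamma^r$, where $r\geq2$ and $q\geq r(c-2)+2$. Their degrees are at least $q-1\geq r(c-2)+1$.

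Give such a generator weight $r$. Give the classes of the base the weights provided by (iii), and weight $1$ in degree $c-1$. Each of these classes of weight $r$ has degree at least $r(c-2)+1$. A product of two or more of them therefore satisfies the inequality in (iii). So does a single class of the base of degree at least $c$, and so does a single generator for the fibre of degree greater than $q$. Since $H^j(Z'_\sigma;\Ff_p)=0$ for $c\leq j\leq q$, this covers every case.
\end{proof}

We fix this diagram $Z$, in the form of a family of subcomplexes.

\subsection{Manifolds with corners}
Below, ``framed'' means stably framed.

\begin{Def}\label{def:system}
An \emph{$X$-manifold} is a compact framed smooth $d$-manifold with corners $W$, whose boundary is the union of faces $E,W_1,\dots,W_m$, together with a map $f:E\to Z_\emptyset$. Put
\[W_\emptyset=W,\quad W_\sigma=\bigcap_{v\in\sigma}W_v,\quad E_\sigma=E\cap W_\sigma,\quad N_\sigma=\bigcup_{\tau\supsetneq\sigma}W_\tau.\]
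We require that:
\begin{enumerate}[(a)]
\item $W_\sigma$ is empty if $\sigma\notin X$;
\item for $\sigma\in X$, $W_\sigma$ is a $(d-|\sigma|)$-manifold with boundary $E_\sigma\cup N_\sigma$, and $f(E_\sigma)\subset Z_\sigma$;
\item for each facet $\tau$, the class $f_*[E_\tau]$ generates $H_{c-1}(Z_\tau)$.
\end{enumerate}
\end{Def}

\begin{lem}\label{lem:exist}
An $X$-manifold exists.
\end{lem}
\begin{proof}
The fibre of $\Tot\Sigma^\infty Z\to\Tot\DD$ is $(T-1)$-connected, and $d-2\leq T-1$. So a generator of $\pi_{d-1}\Tot\DD$ lifts to the reduced stable homotopy group $\pi^s_{d-1}Y(Z)$. By the Pontryagin--Thom theorem, the lift is represented by a compact framed $d$-manifold $W$ with a map $\partial W\to Y(Z)$.

Let $t_0$ be the join coordinate of $Z_\emptyset$ on $Y(Z)$, and let $t_1,\dots,t_m$ be those of the vertices of $X$. Pull these functions back to $\partial W$ and approximate them closely by generic smooth functions. Let $E$ be the set where the approximation to $t_0$ is largest, and let $W_v$ be the set where the approximation to $t_v$ is largest. Introduce corners along their intersections.

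On $W_\sigma$ the original coordinates $t_v$, $v\in\sigma$, are positive, which gives (a). On $E_\sigma$ the coordinate $t_0$ is positive as well, so the projection $f$ to $Z_\emptyset$ is defined there and takes values in $Z_\sigma$. Finally, $f_*[E_\tau]$ is, up to sign, the projection of our class to $\pi_{d-1}(\Sigma^b\DD_\tau)$. Hence (D3) gives (c).
\end{proof}

A \emph{bordism} of $(W_\sigma,E_\sigma,f)$ will mean a framed bordism relative to $N_\sigma$, in which $E_\sigma$ varies through a bordism mapping to $Z_\sigma$. We use the usual extension of such a bordism $U$ to the whole $X$-manifold. If $\sigma\neq\emptyset$, then $W_\sigma$ has a neighbourhood $W_\sigma\times\Delta^{|\sigma|-1}$ in $N_\emptyset$, and the faces $W_v$, $v\in\sigma$, cut the simplex into the dual cones of its vertices. Attach $U\times\Delta^{|\sigma|-1}$ to $W$ along this neighbourhood, working away from a collar of $N_\sigma$, and divide the new boundary by the same cones. This replaces $W_\sigma$ by the other end of $U$, and changes no $W_\rho$ with $\rho\not\subset\sigma$. The conditions of Definition \ref{def:system} are preserved.

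\subsection{Surgery}
The following lemma is a $p$-local form of Wall's $\pi$--$\pi$ theorem \cite[Theorem 3.3]{Wall}. We give the proof because our target is not a finite Poincar\'e complex.

\begin{lem}\label{lem:pipi}
Let $W$ be a compact framed $(n+1)$-manifold, $n\geq5$, whose boundary is divided into two nonempty submanifolds $E$ and $N$ meeting along their common boundary. Put $s=\lfloor n/2\rfloor$. Let $f:E\to Z$ be a map to a simply connected $p$-local space of finite type with $\w H_j(Z)=0$ for $j\leq s+1$, $j\neq c-1$. Assume that $\w H^*(N)$ is concentrated in degree $n-c$, and that the composite
\begin{equation}\label{eq:delta}
\w H^{n-c}(N)\to H^{n+1-c}(W,N)\cong H_c(W,E)\to H_{c-1}(Z)
\end{equation}
is an isomorphism. Then $(W,E,f)$ is bordant, relative to $N$, to a triple in which $W$ is $\Lambda$-acyclic.
\end{lem}
\begin{proof}
The composite \eqref{eq:delta} is invariant under bordism. Perform surgery below the middle dimension on $E$, by attaching handles to $W$, and then on the interior of $W$. In this way we make $E$ and $W$ connected and simply connected, with
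\[H_j(f)=0\quad(j\leq s),\qquad \w H_j(W)=0\quad(2j<n).\]
Here $H_*(f)$ is the reduced homology of the mapping cone. Only finitely many surgeries are needed, since the homology is finitely generated over $\Lambda$. In the lowest nonzero degree, an integer multiple prime to $p$ of any class is spherical, by the Hurewicz theorem. We pass to such multiples without further comment.

Let $CZ$ be the cone on $Z$, and let $K_j$ be the homology in degree $j+1$ of the mapping cone of $(W,E)\to(CZ,Z)$. There is an exact sequence
\begin{equation}\label{eq:kernel}
\w H_j(W)\to K_j\to H_j(f)\to\w H_{j-1}(W)\to K_{j-1}.
\end{equation}
For $j\leq s+1$, the hypotheses show that $H_{j+1}(W,E)\to\w H_j(Z)$ is onto. Hence $K_j$ is the kernel of $H_j(W,E)\to\w H_{j-1}(Z)$. By \eqref{eq:delta}, Poincar\'e duality and the exact sequence of $(W,N)$, intersection numbers give
\begin{equation}\label{eq:dual}
K_j\cong\w H^{n+1-j}(W)\qquad(j\leq s+1).
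\end{equation}

\emph{The case $n=2s+1$.} By \eqref{eq:kernel}, $K_j=0$ for $j\leq s$. By \eqref{eq:dual}, the reduced homology of $W$ is then free and concentrated in degree $s+1$, and it is dual to $K_{s+1}$. Using \eqref{eq:kernel}, represent a basis of $K_{s+1}$ by maps $(D^{s+1},S^s)\to(W,E)$ whose boundaries are null-homotopic in $Z$. Since $W$ and $E$ are simply connected and $\dim W\geq6$, piping makes these maps disjoint embeddings \cite[Chapter 4]{Wall}.

Remove tubular neighbourhoods of the discs, obtaining $W'$. The null-homotopies extend $f$ to the new part of the boundary and provide a bordism. The manifold $W$ is recovered from $W'$ by attaching $(s+1)$-handles with these discs as cocores. The map $H_{s+1}(W)\to H_{s+1}(W,W')$ is given by intersection with the discs, so it is an isomorphism. Therefore $W'$ is acyclic.

\emph{The case $n=2s$.} Now $s\geq3$, $K_j=0$ for $j<s$, and $H_s(W)\to K_s$ is onto. Represent generators of $H_s(W)$ by disjoint embedded spheres, and tube them to $E$. This gives embedded discs with trivial boundaries. Removing their neighbourhoods kills $K_s$. It preserves the connectivity arranged above, since it only adds trivial handles to $E$ and removes $(s+1)$-handles from $W$.

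By \eqref{eq:dual}, the reduced homology of $W$ is now free and concentrated in degree $s$, and it is dual to $K_{s+1}$. By \eqref{eq:kernel}, we may choose $y_1,\dots,y_r\in H_{s+1}(f)$ mapping to a basis of $H_s(W)$. Let $z_1,\dots,z_r\in H_{s+1}(f)$ be the images of the dual basis of $K_{s+1}$. They map to zero in $H_s(W)$. With suitable signs, the intersection numbers of the corresponding classes in $H_s(E)$ are $z_k\cdot z_l=0$ and $z_k\cdot y_l=\delta_{kl}$.

Replace $y_k$ by $y_k-\frac12\sum_l(y_k\cdot y_l)z_l$. Then all the numbers $y_k\cdot y_l$ vanish. After multiplication by an even integer prime to $p$, the $y_k$ are represented by framed immersed spheres in $E$ that are null-homotopic in $Z$ and whose self-intersection invariants also vanish. The Whitney trick makes these spheres embedded and disjoint \cite[Chapter 5]{Wall}. Attaching $(s+1)$-handles along them makes $W$ acyclic.
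\end{proof}

\begin{prop}\label{prop:acyclic}
There is an $X$-manifold in which $W_\sigma$ is $\Lambda$-acyclic for every $\sigma\in X$.
\end{prop}
\begin{proof}
Start from Lemma \ref{lem:exist}, and modify the $W_\sigma$ by bordisms in order of decreasing $|\sigma|$. Put
\[a=b-|\sigma|,\qquad n=\dim E_\sigma=c-1+a\leq T.\]

\emph{Low dimensions.} Suppose that $a\leq1$, or that $(c,a)=(3,2)$. We show that $W_\sigma$ can be replaced by a disc $W'=D^{n+1}$. It is enough to embed $N_\sigma$ in $\partial W'$, respecting the framing, and to extend $f|_{\partial N_\sigma}$ over the closure $E'$ of the complement so that the difference class in $\pi_n^s(Z_\sigma)$ vanishes. This class is obtained by gluing $W_\sigma$ to $W'$ along $N_\sigma$, and its vanishing gives the desired bordism. For $a=1,2$ it vanishes automatically. Indeed, $n\leq T-1$, so $\pi_n^s(Z_\sigma)=\pi_n(\DD_\sigma)$, and the first two stable stems are $2$-groups.

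If $a=0$, then $N_\sigma$ is empty, and we choose a map $S^{c-1}\to Z_\sigma$ representing $f_*[E_\sigma]$.

If $a=1$, then $N_\sigma$ is a disjoint union of $c$-discs, which we embed in $S^c$. The obstruction to extending $f$ is the sum of the classes of their boundaries in $\pi_{c-1}(Z_\sigma)=H_{c-1}(Z_\sigma)$. It is zero because these spheres together bound $E_\sigma$.

If $(c,a)=(3,2)$, then $N_\sigma$ is made of $4$-discs glued along $3$-discs in the pattern of a connected graph. Hence it is a boundary connected sum of copies of $S^1\times D^3$. Embed it in $S^4$ in the standard way, twisting the $1$-handles to match the framing. Then $E'$ is obtained from $\partial N_\sigma$ by attaching a $2$-handle along each circle $S^1\times\mathrm{pt}$, followed by one $4$-handle. The map $f$ extends over the $2$-handles, leaving an obstruction in $\pi_3(Z_\sigma)$.

Let $\mu_k\in\pi_2(Z_\sigma)$ be the class of the $k$th sphere $\mathrm{pt}\times S^2$. These classes generate $\pi_2(Z_\sigma)$ over $\Lambda$, by (D2) and Definition \ref{def:system}(c). Change the extensions over the $2$-handles by elements $\beta_k\in\pi_2(Z_\sigma)$. The double of $E'$ is a connected sum of copies of $S^2\times S^2$, so the obstruction changes by $\sum_k\pm[\beta_k,\mu_k]$. Since $H_3(Z_\sigma)=0$ and $p$ is odd, Whitehead's exact sequence shows that Whitehead products generate $\pi_3(Z_\sigma)$. We can therefore make the obstruction zero.

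\emph{The remaining cases.} Here $n\geq5$, and we apply Lemma \ref{lem:pipi}. The condition on $Z_\sigma$ holds because $\lfloor n/2\rfloor+1\leq T-1$. The space $N_\sigma$ is covered by the faces $W_{\sigma\cup\{v\}}$, whose nonempty intersections are already acyclic. So it has the homology of the nerve $\lk_\sigma X$. By (D1), $\w H^*(N_\sigma)$ is concentrated in degree $a-1=n-c$, where it is free of the same rank as $D_\sigma$.

For a facet $\tau\supset\sigma$, the map \eqref{eq:delta} sends the class dual to $W_\tau\subset N_\sigma$ to $\pm f_*[E_\tau]$. By (D2) and Definition \ref{def:system}(c), the map is onto, and hence it is an isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{thm:embed}}
Take the $X$-manifold of Proposition \ref{prop:acyclic}, and triangulate it so that all $W_\sigma$ and $E_\sigma$ are combinatorial submanifolds. On the disjoint union of $[m]$ and the vertex set of $E$, define
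\[\Delta=\{\sigma\cup\rho:\sigma\in X,\ \rho\in E_\sigma\}.\]
This is a $(d-1)$-dimensional simplicial complex, and taking $\rho=\emptyset$ shows that it contains $X$.

The augmented chain complex of $\Delta$ is the total complex formed from the augmented chain complexes of the $E_\sigma$, shifted by $|\sigma|$. Each $W_\sigma$ is acyclic. Hence $\w H_j(\Delta)$ is the homology in degree $j+1$ of the total complex formed from the relative complexes $C_*(W_\sigma,E_\sigma)$. By the Mayer--Vietoris principle, the latter computes the homology of $(W,\partial W)$. Thus
\[\w H_j(\Delta)\cong H_{j+1}(W,\partial W)\cong H^{d-1-j}(W),\]
and $\Delta$ has the homology of $S^{d-1}$.

The link of a face $\sigma\cup\rho$ is obtained by the same construction from the pairs $(\lk_\rho W_\tau,\lk_\rho E_\tau)$, where $\tau\supset\sigma$ and $\rho\in E_\tau$. If $\rho=\emptyset$, then $\lk_\rho W_\tau=W_\tau$ is acyclic. If $\rho\neq\emptyset$, it is a ball, because $\rho$ lies in $\partial W_\tau$. In both cases $\lk_\rho W_\sigma$ is an orientable manifold of dimension $d-|\sigma|-|\rho|$, whose boundary is the union of $\lk_\rho E_\sigma$ and the $\lk_\rho W_\tau$ with $\tau\supsetneq\sigma$. The same computation shows that the link has the homology of a sphere of dimension $d-1-|\sigma|-|\rho|$. Therefore $\Delta$ is a $\Lambda$-homology sphere. \qed

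\section{Applications of Theorems \ref{thm:main} and \ref{thm:sharp}}

\subsection{Face numbers}
The next corollary applies to complexes whose links may have $2$-torsion in their homology.

\begin{cor}
Let $\Delta$ be doubly Cohen--Macaulay over $\Ff_p$, of dimension $d-1\geq2$, and put $r=\lfloor(d-3)/p\rfloor+2$. Then $(g_0,\dots,g_r)$ is an $M$-vector. Moreover, $h_i\leq h_{i+e}$ whenever $i\geq1$ and $0\leq e\leq d-2-p(i-1)$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:main}, multiplication by $\omega$ is injective in degrees $1,\dots,r-1$. In particular $\omega\neq0$, so it is injective in degree $0$ too. Hence $\kk(\Delta)/(\omega)$ has Hilbert function $g_0,\dots,g_r$ through degree $r$. The second assertion follows directly from Theorem \ref{thm:main}.
\end{proof}

\subsection{The WLP and anisotropy in odd characteristic}

\begin{cor}
Let $p$ be an odd prime.
\begin{enumerate}[(a)]
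\item Every $\Ff_3$-homology $5$-sphere, in particular every PL $5$-sphere, has the WLP over infinite fields of characteristic $3$ or $0$.
\item If $p\geq5$ and $d\geq7$, or if $p=3$ and $d\geq11$, then some $\Ff_p$-homology $(d-1)$-sphere fails the WLP in characteristics $p$ and $0$.
\item Let $A$ be the generic Artinian reduction, in characteristic $p$, of an $\Ff_p$-homology $(d-1)$-sphere. If $i\geq1$ and $d\geq p(i-1)+3$, then $u^2\neq0$ for every nonzero $u\in A_i$.
\end{enumerate}
\end{cor}
\begin{proof}
For (a), Theorem \ref{thm:main} with $p=3$ and $d=6$ gives injectivity through degree $2$, and duality gives surjectivity in the higher degrees. For (b), apply Theorem \ref{thm:sharp} with $i=\lceil(d-3)/p\rceil+2$; the assumptions ensure that $2i<d$. Part (c) is Theorem \ref{thm:power} with $e=0$ and $j=2$.
\end{proof}

\subsection{Embeddings into homology spheres}
Combining Theorem \ref{thm:main}, Lemma \ref{lem:skeleton} and Theorem \ref{thm:embed} gives a mod $p$ version of the van Kampen--Flores theorem, together with a near converse.

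\begin{cor}
Let $p$ be an odd prime and $3\leq c<d$. If $d\leq p(c-2)+3$, then every $(d-1-c)$-dimensional complex is a subcomplex of an $\Ff_p$-homology $(d-1)$-sphere. If $d\geq p(c-1)+3$, then the $(d-1-c)$-skeleton of the $(d+1)$-simplex is not a subcomplex of any such sphere.
\end{cor}

\end{document}
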